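\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\WP}{\mathcal{WP}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hp}{\operatorname{H}^{\perp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Optimal curvature bounds for Monge-Amp\`ere fibrations]
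{Optimal curvature bounds for the base manifold of a Monge-Amp\`ere fibration and their rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to closure, the set of all curvature tensors of the generalized Weil-Petersson metrics of Monge-Amp\`ere fibrations. Every relative K\"ahler fibration admits Monge-Amp\`ere forms near each fiber, and their curvature tensors form a dense subset of an explicit convex set which depends only on the dimensions. This gives optimal upper bounds for all eigenvalues of the Ricci curvature, and an optimal bound for the scalar curvature which is quadratic in the dimension of the base. Over a quasi-projective base, we prove that if the bisectional curvature inequality of Wan and Wang is an equality for a single pair of non-orthogonal vectors, then every fiber is flat. This fails over complete bases. Over a compact base, we also obtain an Arakelov inequality and the rigidity of the scalar curvature bound.
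\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Negative curvature is a recurring feature of the parameter spaces of compact K\"ahler manifolds. On the moduli space of curves, the Weil-Petersson metric has negative Ricci curvature and holomorphic sectional curvature \cite{Ahl}, and even negative sectional curvature \cite{Tromba,Wol}. S. Wolpert \cite{Wol} also found explicit negative upper bounds. For fibers of higher dimension, generalized Weil-Petersson metrics were studied by A. Fujiki and G. Schumacher \cite{FS}, among others. Their curvature has a sign when the fiber metrics solve a homogeneous Monge-Amp\`ere equation. This phenomenon goes back to the work of D. Burns \cite{Burns} on Monge-Amp\`ere foliations.

Let $p:(\X,\omega)\to\B$ be a relative K\"ahler fibration with fibers $X_t$ of dimension $n$ and volume $|X_t|$, and put $b=\dim\B$. It is a Monge-Amp\`ere fibration if $\omega^{n+1}=0$. The $L^2$-product of the Kodaira-Spencer tensors $\ka_j$ defines a form $\omega_{\WP}\ge0$ on $\B$. We call the fibration \emph{nondegenerate} if $\omega_{\WP}>0$, which holds when the Kodaira-Spencer map is injective. The main theorem of X. Wan and X. Wang \cite[Theorem 0.1, Corollary 0.2]{WW} is a formula for the curvature of $\omega_{\WP}$, from which they deduce
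\begin{equation}\label{WWbound}
R(\xi,\bar\xi,\eta,\bar\eta)\le-\frac{2}{n|X_t|}\,|\langle\xi,\eta\rangle_{\WP}|^2 .
\end{equation}
Consequently the holomorphic sectional curvature and the Ricci curvature are at most $-2/(n|X_t|)$, and the scalar curvature is at most $-2b/(n|X_t|)$. B. Berndtsson obtained the negativity independently, see \cite{Bo}. Recently, Wan \cite{Wan} showed that the bisectional curvature can vanish on orthogonal vectors, even over a compact base.

In this paper, we ask which curvature tensors actually occur, and what happens when the bounds are attained. Let $\mathcal C_{n,b}$ be the convex set of all tensors on $\mathbb C^b$ of the form
\begin{equation}\label{cone}
R_{j\bar kl\bar m}=-2\sum_a w_a\Tr\big(A^a_j\ov{A^a_k}A^a_l\ov{A^a_m}\big)-\sum_e c^e_{jl}\,\ov{c^e_{km}} .
\end{equation}
Here both sums are finite, the $A^a_j$ are complex symmetric $n\times n$ matrices, the $c^e$ are complex symmetric $b\times b$ matrices, and
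\[
w_a>0,\qquad \sum_aw_a=1,\qquad \sum_aw_a\Tr\big(A_j^a\ov{A_k^a}\big)=\delta_{jk}.
\]
By a \emph{normalized curvature tensor} at $o\in\B$ we mean the curvature tensor of $|X_t|^{-1}\omega_{\WP}$ at $o$, written in a unitary frame of this metric. Our first result is a converse to the formula of Wan and Wang, and it holds inside every given family.

\begin{thm}\label{thmA}
Let $p:(\X,\omega)\to\B$ be any relative K\"ahler fibration and let $o\in\B$. Then there exist nondegenerate Monge-Amp\`ere forms $\omega+i\p\dbar\varphi$, each defined over some neighborhood of $o$. Their normalized curvature tensors at $o$ lie in $\mathcal C_{n,b}$ and form a dense subset of it.
\end{thm}

Thus a closed condition on the curvature tensor holds for all Monge-Amp\`ere fibrations exactly when it holds on $\mathcal C_{n,b}$. Locally, nothing is gained by prescribing the fibers, their deformation or their K\"ahler class. In particular, we obtain the following sharpening of \cite[Corollary 0.2]{WW}.

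\begin{cor}\label{corB}
Let $p:(\X,\omega)\to\B$ be a nondegenerate Monge-Amp\`ere fibration. For $1\le q\le b$ and any $\omega_{\WP}$-orthonormal vectors $e_1,\dots,e_q\in T_t\B$,
\begin{equation}\label{qbound}
\sum_{j,l=1}^qR(e_j,\bar e_j,e_l,\bar e_l)\le-\frac{2q^2}{n|X_t|}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The scalar curvature is at most $-2b^2/(n|X_t|)$, and the $q$-th largest eigenvalue of the Ricci curvature is at most $-2q/(n|X_t|)$.
\item[(ii)] The constants in \eqref{WWbound}, \eqref{qbound} and {\rm(i)} are optimal for all $n,b,q$. They remain optimal among the local Monge-Amp\`ere forms of any fixed relative K\"ahler fibration.
\item[(iii)] If $b\ge2$, some of these local forms have a plane of positive Riemannian sectional curvature.
\end{itemize}
\end{cor}

The forms in Theorem \ref{thmA} are local over the base. Our second result shows that the global situation is rigid: equality at one point already determines the local geometry of all fibers.

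\begin{thm}\label{thmC}
Let $p:(\X,\omega)\to\B$ be a nondegenerate Monge-Amp\`ere fibration over a compact or quasi-projective manifold. Suppose that equality holds in \eqref{WWbound} at one point of $\B$, for one pair $\xi,\eta$ with $\langle\xi,\eta\rangle_{\WP}\neq0$. Then every fiber $(X_t,\omega|_{X_t})$ is flat, hence a finite \'etale quotient of a complex torus, and all Kodaira-Spencer tensors are parallel on the fibers.

In particular, if one fiber is not flat, then the holomorphic sectional curvature and the Ricci curvature are strictly less than $-2/(n|X_t|)$ everywhere.
\end{thm}

We assume neither that $\X$ is algebraic nor that $[\omega]$ is rational, and there is no condition on $\omega$ at infinity. The theorem becomes false if quasi-projectivity is replaced by completeness of $\omega_{\WP}$, see Section \ref{sec4}. For the scalar curvature we have:

\begin{thm}\label{thmD}
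Let $p:(\X,\omega)\to\B$ be a nondegenerate Monge-Amp\`ere fibration over a compact manifold. Then
\begin{equation}\label{arakelov}
\int_\X c_1(K_{\X/\B})\wedge\frac{\omega^n}{n!}\wedge p^*c_1(K_\B)^{b-1}\le\frac{n|X_t|}{2b}\int_\B c_1(K_\B)^b .
\end{equation}
If equality holds, then all fibers are flat, all Kodaira-Spencer tensors are parallel on the fibers, and $\omega_{\WP}$ is locally symmetric. Equality holds whenever the scalar curvature of $\omega_{\WP}$ is identically $-2b^2/(n|X_t|)$.
\end{thm}

For families of abelian varieties, \eqref{arakelov} is the Arakelov inequality studied in \cite{MVZ}. Here the fibers are arbitrary, and flatness is part of the conclusion.

We now describe the proofs and the earlier ideas on which they draw. The inclusion in Theorem \ref{thmA} and the inequality \eqref{qbound} are short consequences of the formula in \cite{WW}; the work lies in the density. We solve the Monge-Amp\`ere equation near a fiber by minimizing Calabi's diastasis \cite{Cal} over that fiber. The diastasis is used in a similar way in the complex Legendre transform of \cite{BCKR}, and local existence is closely related to the holomorphic slices in the space of compatible complex structures, see \cite{Sz}. We then concentrate almost all of the volume in toric charts, in the spirit of \cite{WN}, where the Legendre transform (cf.\ \cite{Gui}) lets us prescribe the Kodaira-Spencer tensors.

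For Theorem \ref{thmC}, we regard $\ka_j$ as a symmetric bivector $\sigma_j$. Its iterated $\dbar$-derivatives along the fibers are holomorphic along the leaves of the Monge-Amp\`ere foliation. They take values in more and more negative bundles, and we show that they have logarithmic growth at infinity. So they eventually vanish, which means that $\sigma_j$ is nearly holomorphic in the sense of G. Shimura \cite{Shi}. Yau's theorem then shows that $\sigma_j$ is holomorphic. This is the rigidity condition from the theory of the Hitchin connection \cite{And}, and here it leads to flatness.

Section \ref{sec1} fixes the notation and recalls the curvature formula. Theorem \ref{thmA} and Corollary \ref{corB} are proved in Section \ref{sec2}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec3}. Section \ref{sec4} contains examples and the questions that we leave open.

\section{Preliminaries}\label{sec1}

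This section collects the local identities that we need. The base and the fibers are always connected and of positive dimension, and repeated Greek indices are summed.

\subsection{Kodaira-Spencer tensors}
A \emph{relative K\"ahler fibration} is a proper holomorphic submersion $p:\X\to\B$ together with a smooth closed real $(1,1)$-form $\omega$ on $\X$ such that each $\omega_t:=\omega|_{X_t}$ is positive. The volume $|X_t|=\int_{X_t}\omega_t^n/n!$ does not depend on $t$. Take local coordinates $(t^j,\zeta^\alpha)$ with $p(t,\zeta)=t$, write $\omega=i\p\dbar\phi$, and denote the derivatives of $\phi$ by subscripts. Put
\[
D^\alpha:=\phi^{\bar\beta\alpha}\p_{\bar\beta},\qquad v_j^\alpha:=-D^\alpha\phi_j,\qquad V_j:=\frac{\p}{\p t^j}+v_j^\alpha\p_\alpha .
\]
Then $V_j$ is the horizontal lift of $\p/\p t^j$, and
\begin{equation}\label{basic}
D^\alpha\phi_\beta=\delta^\alpha_\beta,\qquad V_j(\phi_{\bar\beta})=0 .
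\end{equation}
A vertical $(0,1)$-vector field which annihilates all $\phi_\beta$ is zero. Hence $[D^\alpha,D^\beta]=0$.

The \emph{Kodaira-Spencer tensor} $\ka_j=(\dbar V_j)|_{X_t}$ has components $\ka^\alpha_{j\bar\beta}=\p_{\bar\beta}v_j^\alpha$. Let $T=T_{\X/\B}$, with the metric $(\phi_{\alpha\bar\beta})$ and its Chern connection $\nabla$. For $r\ge2$ define
\[
\sigma_j^{(r)}:=-\big(D^{\alpha_1}\cdots D^{\alpha_r}\phi_j\big)\,\p_{\alpha_1}\otimes\dots\otimes\p_{\alpha_r},\qquad \sigma_j:=\sigma_j^{(2)} .
\]
Thus $\sigma_j$ is $\ka_j$ with its lower index raised, and $\sigma_j^{(r+1)}$ is the fiberwise $\dbar\sigma_j^{(r)}$ with its lower index raised. So $\sum_j\sigma^{(r)}_jdt^j$ is a smooth global section of $S^rT\otimes p^*T^*\B$. We give $S^rT$ the metric of $T^{\otimes r}$, and write $\ka_\xi=\sum\xi^j\ka_j$, and so on. In a unitary frame of $T$, the tensors $\ka_j$ and $\sigma_j$ have the same symmetric matrix $A_j$, and the endomorphism $\ka_j\ov{\ka_k}$ of $T$ has the matrix $A_j\ov{A_k}$.

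Applying $\p_\alpha$ to $V_l(\phi_{\bar\beta})=0$ gives $\nabla_{V_l}\p_\alpha=-(\p_\alpha v_l^\gamma)\p_\gamma$. Therefore $\sigma_{jl}:=\nabla_{V_l}\sigma_j$ has components
\begin{equation}\label{sigmajl}
\sigma_{jl}^{\alpha\beta}=V_l(\sigma_j^{\alpha\beta})-\sigma_j^{\gamma\beta}\p_\gamma v_l^\alpha-\sigma_j^{\alpha\gamma}\p_\gamma v_l^\beta .
\end{equation}
This is the tensor $L_{V_l}\ka_j$ of \cite{WW} with its lower index raised. It is symmetric in $j,l$, as one sees by applying $\p_{\bar\beta}$ to the identity $[V_j,V_l]=0$ of \cite[Section 1.1]{WW}.

\subsection{The Monge-Amp\`ere foliation}\label{foliation}
Assume now that $\omega^{n+1}=0$. Equivalently, $V_j\,\rfloor\,\omega=0$ for all $j$. Then the fields $V_j,\bar V_k$ commute, see \cite[Sections 1.1 and 1.2]{WW}. They span a foliation whose leaves are complex manifolds covering $\B$. Part (2) of the next lemma is classical, cf.\ \cite{Burns,WW}.

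\begin{lemma}\label{leaf}
For a Monge-Amp\`ere fibration:
\begin{enumerate}
\item $[\bar V_k,D^\alpha]=0$, and each $\sigma_j^{(r)}$ is holomorphic along the leaves;
\item the curvature of $T$ satisfies $\Theta(V_j,\bar V_k)=-\ka_j\ov{\ka_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\bar V_k\,\rfloor\,\omega=0$ says that $\bar V_k\phi_\beta=\bar V_k\phi_j=0$. By \eqref{basic}, the vertical $(0,1)$-field $[\bar V_k,D^\alpha]$ annihilates all $\phi_\beta$, so it vanishes. Hence $\bar V_k(D^{\alpha_1}\cdots D^{\alpha_r}\phi_j)=0$ for all $r\ge1$, which proves (1). Using the case $r=1$, we get
\[
\Theta(V_j,\bar V_k)\p_\alpha=-\nabla_{\bar V_k}\nabla_{V_j}\p_\alpha=\bar V_k(\p_\alpha v_j^\gamma)\,\p_\gamma=-\big(\p_\alpha\ov{v_k^\beta}\big)\big(\p_{\bar\beta}v_j^\gamma\big)\,\p_\gamma .\qedhere
\]
\end{proof}

Over a simply connected base $U$ with a base point $o$, the leaves identify $\X$ with $U\times M$, where $M=X_o$. The field $V_j$ becomes $\p/\p t^j$, and $\omega$ becomes the pull-back of $\omega_o$. The fibers become $\omega_o$-compatible complex structures $J_t$ on $M$, with K\"ahler metrics $g_t$. Since $[V_j,\p_{\bar\beta}]=-\ka_{j\bar\beta}^\alpha\p_\alpha$ and $[V_j,\p_\alpha]$ has type $(1,0)$, we have
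\begin{equation}\label{dJ}
\p J_t/\p t^j=2i\ka_j .
\end{equation}
The $(0,1)$-space of $J_t$ is the graph of a tensor $\mu(t):T^{0,1}_{X_o}\to T^{1,0}_{X_o}$ of operator norm less than one. It is spanned by the $D^\alpha$, so $\mu(t)$ is holomorphic in $t$ by Lemma \ref{leaf}(1). The real endomorphism $E=\mu+\bar\mu$ is $g_o$-symmetric and anticommutes with $J_o$, and
\begin{equation}\label{cayley}
\begin{gathered}
J_t=(1+E)J_o(1+E)^{-1},\qquad E=(J_t+J_o)^{-1}(J_o-J_t),\\
g_t=g_o\big(\cdot,(1-E)(1+E)^{-1}\cdot\big).
\end{gathered}
\end{equation}
Since $J_t+J_o=2J_o(1+E)^{-1}$, its inverse has norm at most one.

\subsection{The curvature formula}
The \emph{generalized Weil-Petersson form} is
\[
\omega_{\WP}=i\sum G_{j\bar k}\,dt^j\wedge d\bar t^k,\qquad G_{j\bar k}=\langle\sigma_j,\sigma_k\rangle=\int_{X_t}\Tr(\ka_j\ov{\ka_k})\frac{\omega_t^n}{n!}.
\]
Brackets and double bars around tensors on $X_t$ denote the $L^2$-product and the $L^2$-norm, unless stated otherwise. Let $\Hp$ be the orthogonal projection onto the orthogonal complement of the span of $\sigma_1,\dots,\sigma_b$.

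\begin{thm}[{Wan-Wang \cite[Corollary 2.2, Theorem 2.4]{WW}}]\label{WWthm}
For a nondegenerate Monge-Amp\`ere fibration, $\omega_{\WP}$ is a K\"ahler form in the class $2\pi\int_{\X/\B}c_1(K_{\X/\B})\wedge\omega^n/n!$, and
\begin{equation}\label{formula}
R_{j\bar kl\bar m}=-2\int_{X_t}\Tr(\ka_j\ov{\ka_k}\ka_l\ov{\ka_m})\frac{\omega_t^n}{n!}-\langle\Hp\sigma_{jl},\Hp\sigma_{km}\rangle .
\end{equation}
\end{thm}

The two quartic terms in \cite{WW} are equal by transposition, and we have combined them. Formula \eqref{formula} needs only nondegeneracy. Indeed, Lemma \ref{leaf} gives $\p_lG_{j\bar k}=\langle\sigma_{jl},\sigma_k\rangle$ and $\p_l\p_{\bar m}G_{j\bar k}=\langle\sigma_{jl},\sigma_{km}\rangle-\langle\Theta(V_l,\bar V_m)\sigma_j,\sigma_k\rangle$, and $-\Theta(V_l,\bar V_m)\sigma_j$ has the matrix $A_l\ov{A_m}A_j+A_j\ov{A_m}A_l$.

\section{Curvature tensors of the generalized Weil-Petersson metric}\label{sec2}

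In this section, we prove Theorem \ref{thmA} and Corollary \ref{corB}. For collections $A=(A_j)$ and $B=(B_{jl})$ of symmetric $n\times n$ matrices with $B_{jl}=B_{lj}$, let $\M(A,B)$ be the vector with entries
\[
\Tr(A_j\ov{A_k}),\quad \Tr(B_{jl}\ov{A_k}),\quad\Tr(B_{jl}\ov{B_{km}}),\quad\Tr(A_j\ov{A_k}A_l\ov{A_m}).
\]
Let $\omega$ be any relative K\"ahler form near $X_o$, and let $t$ be coordinates centered at $o$. Taking for $A,B$ the matrices of $\sigma_j,\sigma_{jl}$ in unitary frames, we define the \emph{moments}
\[
\M(\omega,t):=\frac1{|X_o|}\int_{X_o}\M(A,B)\frac{\omega_o^n}{n!}.
\]
They depend continuously on $\omega$ in the $C^\infty$ topology. If $\omega$ is a nondegenerate Monge-Amp\`ere form, then by \eqref{formula} the metric $|X_t|^{-1}\omega_{\WP}$ and its curvature at $o$ are continuous functions of the moments.

\subsection{Local existence of Monge-Amp\`ere forms}

\begin{prop}\label{local}
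Let $\omega$ be a relative K\"ahler form near $X_o$. There are Monge-Amp\`ere forms $\omega'=\omega+i\p\dbar\varphi$ near $X_o$ with $\M(\omega',t)$ arbitrarily close to $\M(\omega,t)$. If $\omega$ is real-analytic, one can arrange that $\omega'_o=\omega_o$ and $\M(\omega',t)=\M(\omega,t)$.
\end{prop}

\begin{proof}
On a real-analytic manifold, the sheaf of real-analytic functions has vanishing $H^1$, and its global sections are dense in $C^\infty$, see \cite{Car,Gra}. The differences of local potentials of $\omega$ are pluriharmonic. So they are also the differences of some real-analytic local functions. Thus $\omega-i\p\dbar u$ is real-analytic for some smooth global $u$. Approximating $u$ by real-analytic functions, we reduce to the case where $\omega$ is real-analytic.

Write a local potential as $\phi(x)=\Phi(x,\bar x)$, where $x=(t,\zeta)$ and $\Phi$ is holomorphic. The diastasis
\[
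\mathscr D(x,y)=\Phi(x,\bar x)+\Phi(y,\bar y)-\Phi(x,\bar y)-\Phi(y,\bar x)
\]
is independent of the potential and of the coordinates. It is therefore a real-valued function on a neighborhood of the diagonal of $\X\times\X$. For $x\in X_o$, the restriction of $\mathscr D(x,\cdot)$ to $X_o$ has a nondegenerate local minimum at $x$, because $\omega_o>0$. By the implicit function theorem, there is a unique germ along $X_o$ of a real-analytic map $x\mapsto y(x)\in X_o$, equal to the identity on $X_o$, such that $y(x)$ is a critical point of $\mathscr D(x,\cdot)|_{X_o}$. Set
\[
\varphi(x):=-\mathscr D(x,y(x)).
\]
As $\varphi=0$ on $X_o$, the form $\omega'=\omega+i\p\dbar\varphi$ is positive on the fibers near $X_o$. Its potential is $\phi'=2\re\Phi(x,\bar y)-\Phi(y,\bar y)$ at $y=y(x)$. Since $y(x)$ is critical,
\[
\p\phi'=(\p_x\Phi)\big(x,\ov{y(x)}\big),\qquad\text{and so}\qquad
\dbar\p\phi'=\sum_{\beta=1}^n\dbar\,\ov{y^\beta}\wedge\Big(\p_x\frac{\p\Phi}{\p\bar y^\beta}\Big)\big(x,\ov{y(x)}\big).
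\]
This is a sum of $n$ decomposable $2$-forms. Hence $(\omega')^{n+1}=0$.

To compare the moments, complexify, so that $x,\bar x,y,\bar y$ are independent variables. The critical point equations include $\Phi_\alpha(y,\bar y)=\Phi_\alpha(y,\bar x)$ for $1\le\alpha\le n$. When $\bar t=0$, they force $\bar y=\bar x$, since $(\Phi_{\alpha\bar\beta})$ is invertible. Then $\mathscr D=0$. So the complexification of $\varphi$ vanishes on $\{\bar t=0\}$, and all derivatives of $\varphi$ in the variables $t,\zeta,\bar\zeta$ vanish on $X_o$. Neither $\sigma_j$ nor the expression \eqref{sigmajl} involves a derivative in $\bar t$. Thus $\omega$ and $\omega'$ have the same $\omega_o$, $\sigma_j$ and $\sigma_{jl}$ on $X_o$.
\end{proof}

\subsection{Prescribing the moments}
We first treat the product family.

\begin{prop}\label{model}
Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $n$. Fix finitely many pairs $(A^a,B^a)$ as above and weights $w_a>0$ with sum one. There are smooth real functions $F$, defined near $\{0\}\times X$ in $\mathbb C^b\times X$, such that $\omega_X+i\p\dbar F$ is relative K\"ahler and its moments, in the standard coordinates $s$ of $\mathbb C^b$, are arbitrarily close to $\sum_aw_a\M(A^a,B^a)$.
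\end{prop}

\begin{proof}
Fix a small $\eps>0$.

\emph{Step 1. Flat balls.} Near any point of $X$ there are coordinates $z$ and a potential $|z|^2+H(z)$ with $H=O(|z|^3)$. Let $\chi$ be a cutoff function supported in the open unit ball and equal to one for $|z|\le1-\eps$. For small $r$, the form $\omega_X-i\p\dbar(\chi(z/r)H)$ differs from $\omega_X$ by $O(r)$. So it is K\"ahler, and it is Euclidean on $\{|z|<(1-\eps)r\}$. By Vitali's covering theorem, finitely many disjoint balls $\{|z|\le r\}$ of this kind cover all but a fraction $\eps$ of the volume. After changing $\omega_X$ by a potential, we may therefore assume that finitely many disjoint Euclidean balls cover all but a fraction $O(\eps)$ of the volume.

\emph{Step 2. Toric potentials.} In such a ball, away from the coordinate hyperplanes, put $\zeta^\alpha=\log z^\alpha=y_\alpha/2+i\theta_\alpha$. The potential $u_0(y)=\sum e^{y_\alpha}$ is the Legendre transform of $\psi_0(x)=\sum(x_\alpha\log x_\alpha-x_\alpha)$ on $\mathbb R^n_{>0}$. The ball corresponds to an open simplex under $x_\alpha=|z^\alpha|^2$.

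Let $K$ be a compact convex body in this simplex. Let $\psi(x)$ be a smooth function with Hessian $\psi''>0$, and let
\[
f(s,x)=\sum s^jf_j(x)+\tfrac12\sum s^js^lf_{jl}(x),\qquad f_{jl}=f_{lj},
\]
with smooth complex-valued coefficients. Suppose that $\psi-\psi_0$, $f_j$ and $f_{jl}$ are supported in the interior of $K$. For small $s$, the function $\psi+2\re f$ has positive Hessian in $x$. Its gradient is a diffeomorphism onto $\mathbb R^n$ which agrees with that of $\psi_0$ outside these supports. Hence
\[
\phi(s,\zeta):=\sup_x\big(x\cdot y-\psi(x)-2\re f(s,x)\big)
\]
is a smooth relative K\"ahler potential, and $\phi-u_0$ is supported in the part of the ball lying over $K$.

Let $x=x(s,y)$ be the maximizer. Then $\phi_\alpha=\phi_{\bar\alpha}=x_\alpha$ and $\phi_j=-(\p f/\p s^j)(s,x)$. By \eqref{basic}, $D^\alpha x_\beta=\delta^\alpha_\beta$ and $V_lx_\beta=0$, so $v_j^\alpha=\p^2f/\p s^j\p x_\alpha$. At $s=0$, the fiber metric is $h=(\psi'')^{-1}$, the K\"ahler form is $\sum dx_\alpha\wedge d\theta_\alpha$, and $\p_\gamma v_l^\alpha=(f_l''h)^\alpha_\gamma$. By \eqref{sigmajl},
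\begin{equation}\label{toric}
\sigma_j=f_j'',\qquad\sigma_{jl}=f_{jl}''-f_l''hf_j''-f_j''hf_l''.
\end{equation}
Their matrices in a unitary frame are $h^{1/2}\sigma_jh^{1/2}$ and $h^{1/2}\sigma_{jl}h^{1/2}$. For every choice of $\psi$, the volume measure pushes forward to $(2\pi)^ndx$.

\emph{Step 3. One pair $(A,B)$.} Let $\ell$ be the tangent affine function of $\psi_0$ at a point of the simplex, and put $K_c=\{\psi_0-\ell\le c\}$. Take $K=K_c$ with $c$ small, and choose $0<c_1<c_2<c$ such that $K_{c_1}$ contains a fraction at least $1-\eps$ of the measure of $K$. Let $\beta$ be a smooth convex function on $\mathbb R$ which is constant on $(-\infty,c_1]$ and is the identity on $[c_2,\infty)$. Let $\chi$ now be a cutoff function equal to one near $K_{c_2}$ and supported in the interior of $K$. For $\delta>0$ set
\begin{gather*}
\psi=\ell+\beta(\psi_0-\ell)+\tfrac\delta2\chi|x|^2,\qquad f_j=\tfrac\delta2\chi\,x^TA_jx,\\
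f_{jl}=\tfrac\delta2\chi\,x^T(B_{jl}+A_jA_l+A_lA_j)x .
\end{gather*}
We examine the tensors \eqref{toric} in the unitary frame on three regions.
\begin{itemize}
\item On $K_{c_1}$ we have $\psi''=\delta I$, and their matrices are exactly $A_j$ and $B_{jl}$.
\item On $K_{c_2}$ we have $\psi''\ge\delta I$, so $h\le\delta^{-1}I$. The matrices are bounded by a constant depending only on $A$ and $B$.
\item On $K\setminus K_{c_2}$ we have $\psi''=\psi_0''+O(\delta)$. So $\psi''>0$ for small $\delta$, and the matrices are $O(\delta)$.
\end{itemize}
Fix $\delta$ so small that the matrices are bounded by one on the last region. Then the average over $K$ of the integrand defining the moments is $\M(A,B)+O(\eps)$, with a constant depending only on $A$ and $B$.

\emph{Step 4. Conclusion.} As $c\to0$, the sets $K_c$ around a fixed point are comparable to balls of radius $\sqrt c$. By Vitali's theorem again, finitely many disjoint sets of this type fill all but a fraction $\eps$ of each simplex, and we may require each of them to carry a fraction at most $\eps$ of the volume of $X$. Divide them into groups so that the $a$-th group carries a fraction $w_a+O(\eps)$ of the volume. Apply Step 3 with $(A^a,B^a)$ on the $a$-th group, and let $F$ be the sum of the resulting functions $\phi-u_0$, extended by zero. Their supports are disjoint, and $\sigma_j=\sigma_{jl}=0$ outside them. The moments are therefore $\sum w_a\M(A^a,B^a)+O(\eps)$.
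\end{proof}

\subsection{The set of curvature tensors}

\begin{proof}[Proof of Theorem \ref{thmA}]
Consider a nondegenerate Monge-Amp\`ere form, and coordinates which are unitary at $o$ for $|X_t|^{-1}\omega_{\WP}$. The vector of moments is an average of a continuous function on a compact space. It is thus a finite convex combination of values of that function. The last term of \eqref{formula} is the Gram matrix of finitely many vectors, which are symmetric in their two indices. Dividing \eqref{formula} by $|X_o|$, we get a tensor of the form \eqref{cone}.

Conversely, let $R\in\mathcal C_{n,b}$ be given by \eqref{cone}, with $1\le e\le L$. (The set $\mathcal C_{n,b}$ is nonempty, see \eqref{polydisc} below.) Consider the pairs
\[
\big(A^a_j,\ \pm\sqrt{L/n}\;c^e_{jl}\,I\big),\qquad\text{each with the weight }\frac{w_a}{2L},
\]
and let $\M_0$ be the weighted average of $\M$ over these pairs. Its first three groups of entries are $\delta_{jk}$, $0$ and $\sum_ec^e_{jl}\ov{c^e_{km}}$. If the moments of a Monge-Amp\`ere form are close to $\M_0$, it is therefore nondegenerate near $o$, and by \eqref{formula} it has a normalized curvature tensor close to $R$.

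By Proposition \ref{model}, there is $F$ such that the moments of $\omega_o+i\p\dbar F$ on the product family are close to $\M_0$. Let $\pi$ be a smooth retraction of a neighborhood of $X_o$ in $\X$ onto $X_o$. For $\lambda>0$, the form
\[
\omega^\lambda:=\omega+i\p\dbar\big(F(\lambda t,\pi)\big)
\]
is relative K\"ahler near $X_o$. In the coordinates $(s,\zeta)$, where $s=\lambda t$, its local potential is
\[
\phi(s/\lambda,\zeta)+F\big(s,\pi(s/\lambda,\zeta)\big).
\]
This converges smoothly to $\phi(0,\zeta)+F(s,\zeta)$ as $\lambda\to\infty$. So $\M(\omega^\lambda,\lambda t)$ is close to $\M_0$ for large $\lambda$. Proposition \ref{local}, applied to $\omega^\lambda$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Choose coordinates with $e_j=\p/\p t^j$ at the given point for $j\le q$, and put $P=\sum_{j\le q}\ka_j\ov{\ka_j}$. This is a Hermitian endomorphism of $T$, and $\int_{X_t}\Tr P\,\omega_t^n/n!=q$. By \eqref{formula},
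\begin{equation}\label{defect}
\sum_{j,l\le q}R_{j\bar jl\bar l}=-\frac{2q^2}{n|X_t|}-2\Big\|P-\frac{q}{n|X_t|}\Id\Big\|^2-\sum_{j,l\le q}\|\Hp\sigma_{jl}\|^2 .
\end{equation}
This proves \eqref{qbound}, and the case $q=b$ is the scalar curvature bound. Let $\rho_1\ge\dots\ge\rho_b$ be the Ricci eigenvalues, and take the $e_j$ to be corresponding eigenvectors. The bisectional curvature is non-positive by \eqref{WWbound}, so
\[
q\rho_q\le\rho_1+\dots+\rho_q\le\sum_{j,l\le q}R_{j\bar jl\bar l}.
\]
This gives (i).

For (ii) and (iii), it suffices by Theorem \ref{thmA} to exhibit suitable elements of $\mathcal C_{n,b}$. Let $1\le a\le b$, and take $A_j^a=\delta_{ja}(nw_a)^{-1/2}I$ and $c^e=0$. The only nonzero components of \eqref{cone} are then
\begin{equation}\label{polydisc}
R_{j\bar jj\bar j}=-\frac{2}{nw_j}.
\end{equation}
Let $w_1=\dots=w_q$ tend to $1/q$. The left side of \eqref{qbound} tends to $-2q^2/n$, and $\rho_q$ tends to $-2q/n$. For $q=1$, moreover, $R(e_1,\bar e_1,\eta,\bar\eta)$ tends to $-\frac2n|\eta^1|^2$. This proves (ii).

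The sectional curvature of the plane spanned by $\re e_1$ and $\re e_2$ is a positive multiple of $R_{1\bar12\bar2}-\re R_{1\bar21\bar2}$. If we add to \eqref{polydisc} the term given by $c_{jl}=\delta_{jl}$, this number becomes $1$. This proves (iii).
\end{proof}

\section{Rigidity of Monge-Amp\`ere fibrations}\label{sec3}

In this section, we prove Theorems \ref{thmC} and \ref{thmD}. When the base is a curve, we drop the index $j$.

\subsection{Growth near a puncture}

\begin{prop}\label{growth}
Consider any Monge-Amp\`ere fibration over $\{0<|t|<1\}$, and let $\sigma^{(r)}$ be the tensors associated with $t\,\p/\p t$. For every $r\ge2$, there is a constant $C$ such that
\[
\sup_{X_t}|\sigma^{(r)}|\le C\big|\log|t|\big|^{C}\qquad\text{for all small }t\neq0.
\]
\end{prop}

\begin{proof}
Pull the fibration back to the upper half-plane by $t=e^{2\pi i\tau}$, and use the trivialization of Section \ref{foliation} with the base point $\tau=i$. The deck transformation preserves the leaves. Hence there is a symplectomorphism $f$ of $M$ with $J_{\tau+1}=f^*J_\tau$ and $g_{\tau+1}=f^*g_\tau$. In this proof, $\nabla$ is the Levi-Civita connection of $g_i$, and $\|\cdot\|_r$ is the associated $C^r$ norm on $M$.

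At each point of $M$, the Schwarz lemma bounds the operator norm of $\mu(\tau)$ by $|\tau-i|/|\tau+i|$. Therefore
\begin{equation}\label{schwarz}
\frac{1+|\mu(\tau)|_{\rm op}}{1-|\mu(\tau)|_{\rm op}}\le\frac{|\tau+i|^2}{\im\tau}.
\end{equation}
By \eqref{cayley}, it follows that $(f^k)^*g_i=g_{i+k}\le(k^2+4)g_i$ for all $k\in\mathbb Z$.

We claim that for each $r\ge0$ and each tensor type there is $C$ such that
\begin{equation}\label{poly}
\|(f^k)^*S\|_r\le C(1+|k|)^C\|S\|_r
\end{equation}
for all tensors $S$ of that type and all $k\in\mathbb Z$. For $r=0$ this follows from the bound on $df^{\pm k}$ just obtained. For the induction step, we may assume $k>0$, replacing $f$ by $f^{-1}$ otherwise. The tensors $\Gamma_k=(f^k)^*\nabla-\nabla$ satisfy
\[
\Gamma_k=\sum_{j=0}^{k-1}(f^j)^*\Gamma_1,\qquad\nabla\big((f^k)^*S\big)=(f^k)^*(\nabla S)-\Gamma_k\cdot(f^k)^*S .
\]
If \eqref{poly} holds for $r$, the first identity bounds $\|\Gamma_k\|_r$ polynomially, and the second gives \eqref{poly} for $r+1$.

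Apply \eqref{poly} to $S=J_{i+a}$, $0\le a\le1$. We find that $\|J_\tau\|_r$ grows polynomially on the line $\im\tau=1$. By \eqref{cayley} and the bound on $(J_\tau+J_i)^{-1}$, there are $C$ and an integer $N\ge1$ such that
\begin{equation}\label{mubound}
\|\mu(\tau)\|_r\le C|\tau+i|^N
\end{equation}
on this line.

Next we extend \eqref{mubound} to $\im\tau\ge1$. In a fixed coordinate chart of $M$, let $Q(\tau)$ be an iterated difference quotient, of order at most $r$ and with a fixed small step, of a component of $\mu(\tau)$. Since $\mu$ is bounded, $Q$ is a bounded holomorphic function of $\tau$. So $(\tau+i)^{-N}Q(\tau)$ tends to zero at infinity. On the line $\im\tau=1$, it is bounded independently of the step and of the point. By the maximum principle, the same bound holds for $\im\tau\ge1$. Letting the step tend to zero, we obtain \eqref{mubound} there, with a new constant $C$.

Cauchy's estimate now bounds $\|\p_\tau\mu\|_r$ polynomially for $\im\tau\ge2$. By \eqref{schwarz}, the inverses of $1\pm E$ are polynomially bounded as well. It follows from \eqref{dJ} and \eqref{cayley} that every $C^r$ norm of $J_\tau$, $g_\tau$, $g_\tau^{-1}$ and $\ka_{\p/\p\tau}$ grows at most polynomially in $|\tau|$ for $\im\tau\ge2$. The norm of $\sigma^{(r)}$ is bounded by that of the $(r-2)$-th covariant derivative of $\ka$ for the metric $g_\tau$, so it too grows at most polynomially. Finally, $\p/\p\tau=2\pi it\,\p/\p t$, and $|\tau|$ is comparable to $|\log|t||$ when $0\le\re\tau\le1$ and $\im\tau\ge2$.
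\end{proof}

\subsection{A vanishing theorem}
We say that a tensor $\ka_\xi$, $\xi\in T_o\B$, is \emph{invertible} if it is an isomorphism $T^{0,1}_{X_o}\to T^{1,0}_{X_o}$ at every point of $X_o$.

\begin{lemma}\label{nearly}
Let $\bar Y$ be a compact Riemann surface and $\Sigma\subset\bar Y$ a finite set. Consider a Monge-Amp\`ere fibration over $Y=\bar Y\setminus\Sigma$ whose Kodaira-Spencer tensor is invertible on one fiber $X_o$. Then $\sigma^{(r)}\equiv0$ for all large $r$.
\end{lemma}

\begin{proof}
Choose a nonzero smooth form $\gamma=a(t)\,i\,dt\wedge d\bar t\ge0$, supported near $o$, with $\ka\bar\ka\ge a(t)\Id$. Write locally $\gamma=i\p\dbar\chi$. By Lemma \ref{leaf}(2), the metric of $S^rT$ multiplied by $e^{-r\chi}$ has seminegative curvature on every leaf. By Lemma \ref{leaf}(1), the function $|\sigma^{(r)}|^2e^{-r\chi}$ is then log-subharmonic on every leaf. Integrals of log-subharmonic functions are log-subharmonic, and the fiber volume form is constant in the trivialization by leaves. Hence
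\[
u_r:=\log\int_{X_t}\big|\sigma^{(r)}_{\p/\p t}\big|^2\frac{\omega_t^n}{n!}
\]
is either identically $-\infty$ on $Y$, or is subharmonic with $i\p\dbar u_r\ge r\gamma$.

In the second case, $|dt|^2:=e^{-u_r}$ defines a singular metric on $K_Y$. Near a point $\{t=0\}$ of $\Sigma$, its weight in the frame $dt/t$ is subharmonic, and is at most $C\log|\log|t||$ by Proposition \ref{growth}. This bound is $o(|\log|t||)$, so the weight extends subharmonically across $t=0$. We obtain a singular metric on $K_{\bar Y}(\Sigma)$ with curvature current at least $r\gamma$. Thus
\[
r\int_Y\gamma\le2\pi\deg K_{\bar Y}(\Sigma),
\]
which fails for large $r$.
\end{proof}

\begin{lemma}\label{descent}
Suppose that $c_1(X_t)=0$ in real cohomology, and let $r\ge2$. If $\sigma_j^{(r+2)}=0$ on $X_t$, then $\sigma_j^{(r+1)}=0$ on $X_t$.
\end{lemma}

\begin{proof}
Write $s=\sigma_j^{(r)}$ and $H=\sigma_j^{(r+1)}$. Then $H$ is holomorphic on $X_t$, and $\p_{\bar\beta}s^I=\phi_{\alpha\bar\beta}H^{\alpha I}$ for every multi-index $I$. By Yau's theorem \cite{Yau}, we have $\phi_{\alpha\bar\beta}=g^0_{\alpha\bar\beta}+u_{\alpha\bar\beta}$ for a Ricci-flat K\"ahler metric $g^0$ and a global function $u$ on $X_t$. Hence
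\[
\p_{\bar\beta}\big(s^I-u_\alpha H^{\alpha I}\big)=g^0_{\alpha\bar\beta}H^{\alpha I}.
\]
By Bochner's theorem, holomorphic tensors on a compact Ricci-flat K\"ahler manifold are parallel. The right side is therefore a $g^0$-parallel $(0,1)$-form with values in $S^rT$, so it is $\dbar^*$-closed for $g^0$. It is also $\dbar$-exact, so it vanishes. Thus $H=0$.
\end{proof}

\begin{prop}\label{holomorphic}
Let $p:(\X,\omega)\to\B$ be a Monge-Amp\`ere fibration over a quasi-projective manifold. If $\ka_\xi$ is invertible for one $\xi\in T_o\B$, then all $\sigma_j$ are holomorphic on all fibers.
\end{prop}

\begin{proof}
The complex vector bundle $T_{X_o}$ is isomorphic to its conjugate. So the real first Chern class of $X_o$, and hence of every fiber, is zero.

Let $\bar\B$ be a smooth projective compactification. Take $t\in\B\setminus\{o\}$ and $0\ne\eta\in T_t\B$. There is a smooth connected curve $\bar Y\subset\bar\B$ tangent to both $\xi$ and $\eta$. Indeed, in a projective manifold of dimension at least two, a general hypersurface section of large degree which contains two given tangent vectors at distinct points is smooth and connected, by Bertini's theorem. We apply this $b-1$ times.

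The restriction of the fibration to $\bar Y\cap\B$ is Monge-Amp\`ere. Lemma \ref{nearly} gives $\sigma_\eta^{(r)}=0$ for large $r$, and repeated use of Lemma \ref{descent} gives $\sigma^{(3)}_\eta=0$. The same holds at $o$ by continuity.
\end{proof}

\subsection{Flatness of the fibers}
The following lemma is a variant of the theorem of Hamilton and Kotschick that a K\"ahler metric with a parallel Lagrangian foliation is flat. See \cite{Pod} for that result and a recent extension of it.

\begin{lemma}\label{flat}
Suppose that a K\"ahler manifold $X$ carries parallel sections of $S^2T_X$ whose images, as maps $T_X^*\to T_X$, together span $T_X$. Then $X$ is flat.
\end{lemma}

\begin{proof}
Let $K^{\alpha\epsilon}_{\gamma\delta}$ be the curvature tensor of $X$ with both barred indices raised. It is symmetric in $\alpha,\epsilon$. If $\sigma$ is parallel and symmetric, then $K^{\alpha\epsilon}_{\gamma\delta}\sigma^{\gamma\beta}$ is skew in $\alpha,\beta$. A tensor which is symmetric in $\alpha,\epsilon$ and skew in $\alpha,\beta$ vanishes. So $K$ vanishes on the image of each $\sigma$.
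\end{proof}

\begin{lemma}\label{spread}
Suppose that all $\sigma_j$ are holomorphic on all fibers of a Monge-Amp\`ere fibration. If one fiber is flat, then all fibers are flat.
\end{lemma}

\begin{proof}
The set of flat fibers is closed. To see that it is open, it suffices to restrict to discs through a point of this set. So let the base be a disc, with $X_0$ flat. We use the notation of Section \ref{foliation} with $o=0$, and let $\nabla^t$ be the Levi-Civita connection of $g_t$.

Expand $\mu(t)=\sum_{k\ge1}t^k\mu_k$. If all $\mu_k$ are $\nabla^0$-parallel, then so is $g_t$ by \eqref{cayley}, and $g_t$ is flat. Otherwise, let $k$ be the first index with $\nabla^0\mu_k\neq0$. Then $\nabla^0E=O(|t|^k)$, and hence $\nabla^t-\nabla^0=O(|t|^k)$. By \eqref{dJ} and \eqref{cayley}, $\ka$ is linear in $\p_t\mu$, with coefficients that are universal smooth functions of $E$, and it equals $-\p_t\mu$ when $E=0$. It follows that
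\[
\nabla^t\ka=-kt^{k-1}\nabla^0\mu_k+O(|t|^k).
\]
As $\sigma$ is holomorphic on $X_t$, we have $\nabla^t_{W+\mu(t)W}\,\ka=0$ for all $W\in T^{0,1}_{X_0}$. Dividing by $t^{k-1}$ and letting $t\to0$, we get $\nabla^0_W\mu_k=0$. On a compact flat K\"ahler manifold, the $(1,0)$ and $(0,1)$ parts of the covariant derivative of a tensor have the same $L^2$-norm. So $\nabla^0\mu_k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
A compact base has negative Ricci curvature, so it is projective by Kodaira's theorem. We may thus assume that $\B$ is quasi-projective. Let $o$ be the point where equality holds, and put $c=\langle\xi,\eta\rangle_{\WP}/(n|X_o|)\neq0$. By \eqref{formula},
\[
R(\xi,\bar\xi,\eta,\bar\eta)=-\frac{2|\langle\xi,\eta\rangle_{\WP}|^2}{n|X_o|}-2\|\ka_\xi\ov{\ka_\eta}-c\Id\|^2-\|\Hp\sigma_{\xi\eta}\|^2 .
\]
Hence $\ka_\xi\ov{\ka_\eta}=c\Id$ on $X_o$, and both $\ka_\xi$ and $\ka_\eta$ are invertible. By Proposition \ref{holomorphic}, all $\sigma_j$ are holomorphic on all fibers. In particular, $\nabla^{0,1}\ka_\xi=0$ and $\nabla^{1,0}\ov{\ka_\eta}=0$ on $X_o$. Differentiating $\ka_\xi\ov{\ka_\eta}=c\Id$ along $X_o$ gives $(\nabla^{1,0}\ka_\xi)\ov{\ka_\eta}=0$. So $\sigma_\xi$ is parallel, and $X_o$ is flat by Lemma \ref{flat}.

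By Lemma \ref{spread}, all fibers are flat. The holomorphic tensors $\sigma_j$ are then parallel by Bochner's theorem, and each fiber is finitely covered by a torus by Bieberbach's theorem. For the last assertion, take $\eta=\xi$ of unit length, and note that $\Ric(\xi,\bar\xi)\le R(\xi,\bar\xi,\xi,\bar\xi)$.
\end{proof}

\subsection{The scalar curvature over a compact base}
The next proof starts with the usual Schwarz lemma computation, carried out along the leaves.

\begin{proof}[Proof of Theorem \ref{thmD}]
Since $c_1(\B)<0$, the Aubin-Yau theorem \cite{Yau} gives a unique K\"ahler metric $\omega_\B$ with $\Ric(\omega_\B)=-\omega_\B$. Put $P=\sum_{j=1}^b\ka_j\ov{\ka_j}$, computed in an $\omega_\B$-unitary frame. Let $\Delta$ be the complex Laplacian of $p^*\omega_\B$ on the leaves, and $\nabla'$ the covariant derivative along the leaves. By Lemma \ref{leaf}, the section $s_r=\sum\sigma_j^{(r)}dt^j$ satisfies the pointwise Bochner formula
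\begin{equation}\label{bochner}
\Delta|s_r|^2=|\nabla's_r|^2+(P\cdot s_r,s_r)-|s_r|^2,
\end{equation}
where $P$ acts on $S^rT$ as a derivation. For $r=2$, we have $|s_2|^2=\Tr P$, and \eqref{bochner} becomes
\begin{equation}\label{bochner2}
\Delta\Tr P=|\nabla's_2|^2+2\Tr(P^2)-\Tr P\ge\frac2n(\Tr P)^2-\Tr P .
\end{equation}
Evaluating at a maximum of $\Tr P$ on the compact manifold $\X$, we get $\Tr P\le n/2$ everywhere. Therefore
\[
\int_\B\omega_{\WP}\wedge\omega_\B^{b-1}=\frac1b\int_\X\Tr P\,\frac{\omega^n}{n!}\wedge p^*\omega_\B^b\le\frac{n|X_t|}{2b}\int_\B\omega_\B^b .
\]
By Theorem \ref{WWthm}, this is \eqref{arakelov}.

Suppose that equality holds. Then $\Tr P\equiv n/2$, and \eqref{bochner2} gives $P=\frac12\Id$ and $\nabla's_2=0$. Now \eqref{bochner} gives $\Delta|s_3|^2\ge\frac12|s_3|^2$, so $s_3=0$ by the maximum principle. Thus the $\sigma_j$ are holomorphic on the fibers. The equation $\nabla's_2=0$ says that $\sigma_{jl}=\sum_k\Gamma^k_{jl}\sigma_k$, where $\Gamma^k_{jl}$ are the Christoffel symbols of $\omega_\B$. So the $\sigma_{jl}$ are holomorphic on the fibers too. Applying $\p_{\bar\epsilon}$ to \eqref{sigmajl}, we obtain
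\[
\ka^\gamma_{l\bar\epsilon}\,\p_\gamma\sigma_j^{\alpha\beta}=\sigma_j^{\gamma\beta}\,\p_\gamma\ka^\alpha_{l\bar\epsilon}+\sigma_j^{\alpha\gamma}\,\p_\gamma\ka^\beta_{l\bar\epsilon}.
\]
Evaluate this at the center of normal coordinates on a fiber, where $\p_\gamma\ov{\ka_l}=0$ because $s_3=0$. Contract with $\ov{\ka^\epsilon_{l\bar\delta}}$ and sum over an $\omega_\B$-unitary frame in $l$. The result is
\[
\tfrac12\p_\delta\sigma_j^{\alpha\beta}=\sigma_j^{\gamma\beta}\p_\gamma P^\alpha_\delta+\sigma_j^{\alpha\gamma}\p_\gamma P^\beta_\delta=0 .
\]
So the $\sigma_j$ are parallel on the fibers. Their images span $T$ since $P>0$, and the fibers are flat by Lemma \ref{flat}.

We also have $\Hp\sigma_{jl}=0$. Hence $G_{j\bar k}$ and, by \eqref{formula}, $R_{j\bar kl\bar m}$ are fiber integrals of contractions of $s_2$ and its conjugate. As $\nabla's_2=0$, both tensors are parallel for $\omega_\B$. Thus $\omega_{\WP}$ has the same Levi-Civita connection as $\omega_\B$, and it is locally symmetric.

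Finally, suppose that the scalar curvature is identically $-2b^2/(n|X_t|)$. Then the last two terms of \eqref{defect} vanish for $q=b$, and \eqref{formula} gives $\Ric(\omega_{\WP})=-\frac{2b}{n|X_t|}\omega_{\WP}$. So $\omega_\B=\frac{2b}{n|X_t|}\omega_{\WP}$, and \eqref{arakelov} is an equality.
\end{proof}

\section{Examples}\label{sec4}

We close with examples which show that equality occurs in Theorem \ref{thmC}, and that its hypotheses are needed.

\subsection{Families of elliptic curves}
Let $X_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, where $\tau$ lies in the upper half-plane $\mathbb H$. Write $\zeta=x+\tau y$ with $x,y$ real. For any smooth positive function $\rho$ on $\mathbb R^2/\mathbb Z^2$, the form
\[
\omega_\rho=\rho(x,y)\,dx\wedge dy=\frac{i\rho}{2\im\tau}\,(d\zeta-y\,d\tau)\wedge\ov{(d\zeta-y\,d\tau)}
\]
is a Monge-Amp\`ere form. The case of constant $\rho$ is the example in \cite[Section 4.1]{WW}. For every $\rho$, the horizontal lift is $\p_\tau+y\,\p_\zeta$, so $\ka\bar\ka=1/(4(\im\tau)^2)$. On the $n$-fold fiber product, with the sum of the pulled-back forms, we get
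\[
\omega_{\WP}=\frac{n|X_\tau^n|}{4(\im\tau)^2}\,i\,d\tau\wedge d\bar\tau .
\]
This metric is complete, the Kodaira-Spencer map is injective, and equality holds in \eqref{WWbound} everywhere.

If $\rho$ is constant, the fibration descends to a modular curve. So the bound is attained over a quasi-projective base for every $n$. If $\rho$ is not constant, then $\log\rho$ is not harmonic on any $X_\tau$, and no fiber is flat. So Theorem \ref{thmC} fails for complete bases.

\subsection{Products}
A product of two Monge-Amp\`ere fibrations is again Monge-Amp\`ere, and both sides of \eqref{WWbound} vanish when $\xi$ and $\eta$ come from different factors, see \cite{Wan}. This remains true if we multiply all fibers by a fixed non-flat compact K\"ahler manifold. So the condition $\langle\xi,\eta\rangle_{\WP}\ne0$ cannot be dropped from Theorem \ref{thmC}.

\begin{rem}
Two questions about equality are not settled here. Over an arbitrary base, equality in \eqref{WWbound} for a non-orthogonal pair still makes $\ka_\xi$ invertible, and so forces $c_1(X_t)=0$ in real cohomology. The fibers need not be flat, and we do not know whether they must be finitely covered by tori. For $q\ge2$, we do not know whether equality in \eqref{qbound} at a single point of a quasi-projective base implies flatness. Theorem \ref{thmD} treats $q=b$ when equality holds everywhere on a compact base.
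\end{rem}

\end{document}
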